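\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Levi}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Failure of Tian's theorem]{Failure of Tian's approximation theorem for semi-positive line bundles in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marinescu and Savale extended Tian's approximation theorem to semi-positive line bundles on a Riemann surface whose curvature has zeros of finite order. We show that the theorem is false in higher dimensions, even for real analytic metrics that degenerate at a single point. Every ample line bundle on a manifold of dimension at least six carries such a metric for which the normalized Fubini-Study forms blow up like a power of the tensor exponent. We also bound the blow-up for all semi-positive metrics in terms of the spectral gap. As an application, we obtain a real analytic pseudoconvex domain whose Bergman kernel changes by unbounded factors over Kobayashi distances tending to zero.
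\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Geometric quantization attaches to a Hermitian holomorphic line bundle the Hilbert spaces of holomorphic sections of its tensor powers. A basic test of the procedure is whether the curvature can be read back from these spaces in the semiclassical limit. For positive curvature this is Tian's approximation theorem \cite{Tian}. Marinescu and Savale \cite{MS1,MS2} showed that on a Riemann surface the theorem survives when the curvature has zeros of finite order. In this article we show that in higher dimensions a single degenerate point of finite order can destroy it, and we prove a weaker statement which remains true.

Let $(X,\Theta)$ be a connected compact K\"ahler manifold of dimension $n$. Let $(L,h^L)$ and $(F,h^F)$ be Hermitian holomorphic line bundles on $X$ with smooth metrics and curvatures $R^L$, $R^F$. Throughout, $L$ is ample and $h^L$ is semi-positive, $iR^L\geq0$. The metrics define an $L^2$ norm on $H^0(X;F\otimes L^k)$; a change of volume form can be absorbed into $h^F$. The Bergman kernel on the diagonal is
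\[
\Pi_k(p)=\max\left\{|s(p)|^2 : s\in H^0(X;F\otimes L^k),\ \|s\|=1\right\}.
\]
For large $k$ the Kodaira map $\Phi_k:X\to\mathbb{P}[H^0(X;F\otimes L^k)^*]$ is an embedding. The Fubini-Study form $\omega_{FS}$ of the $L^2$ norm satisfies
\begin{equation}\label{eq:FS}
\frac1k\Phi_k^*\omega_{FS}-\frac{i}{2\pi}R^L=\frac{i}{2\pi k}R^F+\frac{i}{2\pi}\partial\db\phi_k,\qquad \phi_k\coloneqq\frac1k\ln\Pi_k,
\end{equation}
see \cite[\S5.1]{MM}. The one dimensional result reads as follows.

\begin{thm}[{\cite[Theorem 2]{MS2}}]
If $n=1$ and $R^L$ has only zeros of finite order, then \eqref{eq:FS} is $O(k^{-1/3})$ in $C^0(X)$.
\end{thm}

In particular this covers all real analytic semi-positive metrics on an ample line bundle over a Riemann surface. Our main result goes in the opposite direction.

\begin{thm}\label{thm:main}
Let $L$ be an ample line bundle on a manifold $X$ of dimension $n\geq6$, and let $p_0\in X$. There are $\kappa>0$ and a real analytic metric $h^L$, whose curvature is positive on $X\setminus\{p_0\}$, such that for every $(F,h^F)$
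\[
\Big\|\frac1k\Phi_k^*\omega_{FS}-\frac{i}{2\pi}R^L\Big\|_{C^0(X)}\geq k^{\kappa}
\]
for all large $k$. Moreover $\|\phi_k\|_{C^{1,\alpha}(X)}\to\infty$ for some $\alpha<1$.
\end{thm}

The curvature of $L^k$ is $O(k)$, so one expects $k^{-1/2}$ to be the shortest length on which $\Pi_k$ can vary. Theorem \ref{thm:main} comes from the failure of this expectation.

\begin{thm}\label{thm:dip}
For the metric of Theorem \ref{thm:main} there are holomorphic coordinates near $p_0$, a number $\kappa>0$ and points $p_k\to p_0$ with the following property. For large $k$ one has
\[
\Pi_k\geq k^{\kappa}\,\Pi_k(p_k)
\]
on a circle which lies in a complex line, has center $p_k$, and has radius at most $k^{-1/2-\kappa}$.
\end{thm}

Next we describe what remains of Tian's theorem. Let $\lambda_k$ be the minimum of $k$ and the first positive eigenvalue of the Kodaira Laplacian $\Box_k$ on sections of $F\otimes L^k$.

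\begin{thm}\label{thm:upper}
Let $h^L$ be any smooth semi-positive metric on an ample line bundle, in any dimension. There is $C>0$ such that for large $k$ one has $\lambda_k\geq C^{-1}$ and
\begin{equation}\label{eq:upper}
|d\phi_k|\leq C\lambda_k^{-1/2},\qquad \frac1k\Phi_k^*\omega_{FS}\leq C\frac{k}{\lambda_k}\,\Theta .
\end{equation}
If $h^L$ is real analytic, then $\lambda_k\geq k^{\gamma}$ for some $\gamma>0$ and large $k$, and $\phi_k\to0$ in $C^{1,\alpha}(X)$ for all $\alpha<\gamma/(2-\gamma)$.
\end{thm}

Thus for real analytic metrics the Fubini-Study potentials always converge in some $C^{1,\alpha}$ with $\alpha>0$, but not in every $C^{1,\alpha}$ with $\alpha<1$. The last result transfers Theorem \ref{thm:dip} to the Bergman kernel $K_\Omega$ of a domain, taken on the diagonal.

\begin{thm}\label{thm:domain}
For $n\geq6$ there is a bounded pseudoconvex domain $\Omega\subset\C^{n+1}$ with real analytic boundary, strongly pseudoconvex outside one circle, with the following property. There are $\kappa>0$ and points $Q_k,Q_k'\in\Omega$, at distance comparable to $1/k$ from the boundary, which are joined by a complex tangential curve of length $O(k^{-1/2-\kappa})$ on a level set of a defining function, and which satisfy
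\[
K_\Omega(Q_k')\geq k^{\kappa}K_\Omega(Q_k).
\]
The Kobayashi distance between $Q_k$ and $Q_k'$ is $O(k^{-\kappa})$.
\end{thm}

For positive curvature, the convergence of \eqref{eq:FS} is due to Tian \cite{Tian}, see also Bouche \cite{Bouche}. The expansion of Catlin \cite{Catlin99} and Zelditch \cite{Zelditch} gives convergence in every $C^l$. Bounds for the Fubini-Study forms of non-smooth metrics, in terms of upper and lower curvature bounds, were recently proved by B{\l}ocki and Darvas \cite{BD}. On pseudoconvex domains of finite type in $\C^2$ \cite{Catlin89}, and on convex domains of finite type \cite{McNeal}, the Bergman kernel is comparable to the reciprocal volume of a polydisc. This rules out the behavior in Theorem \ref{thm:domain} for those domains.

For semi-positive curvature in higher dimensions, the Bergman kernel expansion holds on the set where the curvature is positive \cite{Berman,HM}. Donnelly \cite{Donnelly} showed that the spectral gap can fail for semi-positive bundles. Chiang \cite{Chiang} obtained full expansions at a class of degenerate points with quasihomogeneous models, and asked about uniformity along the degenerate locus. Theorem \ref{thm:dip} shows that a uniform description near a general degenerate point must involve lengths smaller than $k^{-1/2}$.

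The example is built from a family of affine curves of genus two which collapses to $p_0$. The bundle $L^k$ is almost flat along a suitable member of the family. An additional coordinate $u$, measured in units of $k^{-1/2}$, undergoes small magnetic translations along the cycles of this curve. A weight on the curve forces all sections to nearly vanish at one point, and a residue computation shows that the translations perturb the value there by a term divisible by $u$. Hence $\Pi_k$ has a narrow dip at $u=0$. The key to real analyticity is that the translations can be produced by a polynomial potential.

Several ingredients have precedents. Holonomy effects in the $\db$-Neumann problem were exploited by Christ and Fu \cite{CF}. Producing a weight by integrating out a variable goes back to Forelli and Rudin \cite{FR}, and our polynomial approximation uses Oka's device of passing to a graph. Related counterexamples are those of Diederich and Forn{\ae}ss \cite{DF80}, on the Bergman and Kobayashi metrics, and of Du \cite{Du}, on sup-norm estimates for $\db$ at points of finite type.

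Section \ref{sec:prelim} recalls the $L^2$ estimates and the spectral gap. The metric is constructed in Section \ref{sec:metric} and its Bergman kernel is estimated in Section \ref{sec:Bergman}, which proves Theorem \ref{thm:dip}. Theorems \ref{thm:main} and \ref{thm:upper} are proved in Section \ref{sec:FS}, and Theorem \ref{thm:domain} in Section \ref{sec:domain}. Appendix \ref{sec:model} constructs the model functions used in Section \ref{sec:metric}.

\section{Preliminaries}\label{sec:prelim}

A local holomorphic frame of $L$ has squared norm $e^{-\varphi}$. We call $\varphi$ the weight, so that $R^L=\partial\db\varphi$. We fix a real analytic metric $h_1$ of positive curvature on $L$, for instance a root of a Fubini-Study metric. Lebesgue measure is denoted by $dV$.

\subsection{$L^2$ estimates}

We use the H\"ormander-Demailly estimate in the following form.

\begin{lem}\label{lem:L2}
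For each $C_0\geq0$ there are $C,k_0$ with the following property. Let $\Xi$ be a function on $X$, smooth except possibly for one logarithmic pole, with $i\partial\db\,\Xi\geq-C_0\Theta$. Put $\Theta'=(C_0+1)\Theta+i\partial\db\,\Xi$. If $k\geq k_0$ and $\alpha$ is a smooth $\db$-closed $(0,1)$-form with values in $F\otimes L^k$, vanishing near the pole, then $\alpha=\db e$ with
\[
\int_X|e|^2e^{-\Xi}\,\Theta^n\leq C\int_X|\alpha|_{\Theta'}^2\,e^{-\Xi}\,\Theta^n .
\]
\end{lem}

\begin{proof}
The metric $(h^L)^{k-k_0}h_1^{k_0}$ is comparable to $(h^L)^k$, uniformly in $k$. For large $k_0$ this metric, multiplied by $e^{-\Xi}$, gives $F\otimes L^k\otimes K_X^*$ curvature at least $\Theta'$. The claim is then the estimate of \cite{Demailly} for $(n,1)$-forms with values in this bundle.
\end{proof}

\begin{lem}\label{lem:ext}
Let $s'$ be a holomorphic section of $F\otimes L^k$ on a ball $B$ of fixed radius about $p\in X$. For large $k$ there is a global holomorphic section $s$ with the same $1$-jet at $p$ and $\|s\|\leq C\|s'\|_{L^2(B)}$, where $C$ is independent of $p$ and $k$.
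\end{lem}

\begin{proof}
Let $\theta\in C_c^\infty(B)$ equal $1$ near $p$. Apply Lemma \ref{lem:L2} to $\db(\theta s')$ with $\Xi=(n+1)\theta\ln|z|^2$, in coordinates centered at $p$. The solution $e$ vanishes to second order at $p$, and we take $s=\theta s'-e$.
\end{proof}

Lemma \ref{lem:ext} and the Ohsawa-Takegoshi extension from a point \cite{OT} give the first of the standard inequalities
\begin{equation}\label{eq:crude}
C^{-1}\leq\Pi_k\leq Ck^n,\qquad k\gg0.
\end{equation}
The second is the mean value inequality on balls of radius $k^{-1/2}$.

\subsection{Kodaira Laplacian and its spectral gap}

The next proposition is a standard consequence of subelliptic estimates. As in \cite{MS1}, the gap is read off from Fourier modes on the circle bundle.

\begin{prop}\label{prop:gap}
One has $\lambda_k\geq C^{-1}$ for large $k$. If $h^L$ is real analytic, then $\lambda_k\geq k^\gamma$ for some $\gamma>0$ and large $k$.
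\end{prop}

\begin{proof}
The first claim is Lemma \ref{lem:L2} with $\Xi=0$.

Let $h^L$ be real analytic. The unit circle bundle of $L^*$ is then a compact real analytic pseudoconvex hypersurface. Sections of two consecutive high powers of $L$ embed a neighborhood of it into some $\C^m$. A compact real analytic subset of $\C^m$ contains no germ of a complex curve \cite{DF78}. Hence, by \cite{Kohn,DF78}, the disc bundle satisfies a subelliptic estimate
\[
\|\tilde\alpha\|_{H^\delta}^2\leq C\left(\|\db\tilde\alpha\|^2+\|\db^*\tilde\alpha\|^2+\|\tilde\alpha\|^2\right),\qquad\delta>0,
\]
for smooth $(0,1)$-forms in the domain of $\db^*$.

Locally the disc bundle is $\{\rho<0\}$ with $\rho=\ln|\zeta|^2+\varphi$, and we use the metric $\Theta+i\partial\rho\wedge\db\rho$ near its boundary. Let $\alpha$ be a $(0,1)$-form with values in $F\otimes L^k$, supported in a chart. Put $\tilde\alpha=\theta(\rho)\zeta^k\alpha$, where $\theta$ is a cutoff equal to $1$ near $0$. This form is orthogonal to $\db\rho$, so it lies in the domain of $\db^*$. The horizontal lift of $\partial_j$ acts on it as $\partial_j-k\,\partial_j\varphi$, and the terms containing $\theta'$ are exponentially small. The generator of the circle action acts by $ik$, so $k^\delta\|\tilde\alpha\|\leq C\|\tilde\alpha\|_{H^\delta}$. After a partition of unity we obtain
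\[
k^{2\delta}\|\alpha\|^2\leq C\left(\langle\Box_k\alpha,\alpha\rangle+\|\alpha\|^2\right)
\]
for all $(0,1)$-forms. Every positive eigenvalue on sections is also an eigenvalue on $(0,1)$-forms, and the claim follows.
\end{proof}

\section{A metric with one degenerate point}\label{sec:metric}

\subsection{The model functions}

On $\C^2$ consider the polynomial
\[
P(x,y)=(x^2-1)(y^3-1)=\ell_1\ell_2\ell_3\ell_4\ell_5,
\]
where $\ell_1=x-1$, $\ell_2=x+1$, and $\ell_3,\ell_4,\ell_5$ are the monic linear factors of $y^3-1$. For small $\varepsilon\leq4^{-5}$ put
\begin{gather*}
U=\{|P|<\varepsilon\},\qquad U_i=U\cap\{|\ell_i|<\tfrac14\},\\
U_+=U_1,\qquad U_-=U_2\cup U_3\cup U_4\cup U_5 .
\end{gather*}
Then $U=U_+\cup U_-$, and $U_-$ contains $U\cap\{|x-1|\geq\frac18\}$. On the bounded set $U_+\cap U_-$ let $d$ be the cube root of unity nearest to $y$. It is a locally constant function. The following is proved in Appendix \ref{sec:model}.

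\begin{prop}\label{prop:model}
For small $\varepsilon$ there are holomorphic functions $A_\pm,B_\pm,E_\pm$ on $U_\pm$ with
\begin{equation}\label{eq:jumps}
A_--A_+=d,\qquad B_--B_+=-\bar d,\qquad E_--E_+=-\bar dA_+-\tfrac12 .
\end{equation}
In particular $g=\bar A_\pm+B_\pm$ and $\psi=|A_\pm|^2+2\re E_\pm$ are well defined on $U$. They can be chosen so that, for some integer $D\geq1$, the following hold on $U$.
\begin{enumerate}
\item $|A_\pm|+|\partial A_\pm|+|g|+|\psi|\leq C(1+|x|+|y|)^D$.
\item For every $J\geq3$ there are polynomials $g_J,\psi_J$ in $x,y,\bar x,\bar y$, with $\psi_J$ real, such that $g-g_J$, $\psi-\psi_J$ and their derivatives of order at most two are bounded by $C_J|P|^{J-2}(1+|x|+|y|)^D$.
\end{enumerate}
\end{prop}

It is essential that $D$ does not depend on $J$.

\subsection{The local weight}

The construction depends on a large integer $b$, which is fixed in the proof of Proposition \ref{prop:dip}. We set
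\[
a=150b+2,\qquad J=3aD+2a+3 .
\]
We then take an integer $N$, sufficiently large in terms of $b$ and the polynomials $g_J,\psi_J$, with $N+b$ even. Write the coordinates of $\C^n$ as
\[
Z=(\sigma,w,\xi,z,z')\in\C\times\C\times\C^3\times\C\times\C^{n-6},
\]
and for $\sigma\neq0$ put $(x,y,v)=\sigma^{-a}\xi$. Define
\begin{align*}
q(\sigma)&=2\sigma-\sigma^2,\\
T&=(2-\sigma)v^3(x+1)+\sigma(x-1)\\
&=(2-\sigma)(v^3-1)(x+1)+2(x+1-\sigma),\\
f&=(v-1)^{35}\,T^{35}\,(y^3-1)^{20}(x-1)^4 .
\end{align*}
The polynomial $f$ has degree $239$ in $(x,y,v)$, and
\begin{equation}\label{eq:f}
f=P^{20}(v-1)^{35}\,T^{35}\,(x+1)^{-20}(x-1)^{-16}.
\end{equation}
Its exponents are chosen to make Lemmas \ref{lem:table} and \ref{lem:integral} hold together. The functions
\[
G_1=\sigma^{5a}\left(P(x,y)-q(\sigma)\right),\qquad G_2=z^{50}\sigma^{239a}f,\qquad G_3=w\sigma^{aD}
\]
are holomorphic polynomials in $Z$. With $\epsilon=|\sigma|^{N+b}$ we set
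\begin{align*}
\Sigma&=|G_1|^2+|G_2|^2+|G_3|^2+|Z|^{2N},\\
H&=|w|^2+2\epsilon\re\left(w\,g_J(x,y)\right)+\epsilon^2\psi_J(x,y),\\
\varphi_0&=|\sigma|^2+|z'|^2+H+(1+|Z|^2)\Sigma .
\end{align*}
For large $N$ the factor $\epsilon=(\sigma\bar\sigma)^{(N+b)/2}$ clears all denominators, so $\varphi_0$ is a real polynomial in $Z,\bar Z$. We write $\Levi$ for the Levi form evaluated on a vector $\dot Z=(\dot\sigma,\dot w,\dot\xi,\dot z,\dot z')$.

\begin{prop}\label{prop:psh}
Near the origin, $\Levi\varphi_0\geq\frac14|Z|^{2N}|\dot Z|^2$.
\end{prop}

\begin{proof}
By continuity we may assume $\sigma\neq0$. Let $|Z|\leq1$. Since $\ln\Sigma$ is plurisubharmonic,
\begin{equation}\label{eq:LeviSigma}
\Levi\left((1+|Z|^2)\Sigma\right)\geq(1+|Z|^2)\Sigma\cdot\Levi\ln(1+|Z|^2)\geq\tfrac12\Sigma|\dot Z|^2 .
\end{equation}
Put $\delta=|\sigma|^{3N/4}$. For large $N$, the $Z$-derivatives of order at most two of $\epsilon g_J$ are $O(\delta)$, and those of $\epsilon^2\psi_J$ are $O(\delta^2)$. Let $\Levi_\xi$ and $\partial_\xi$ act in $\xi$ only, and put $\dot u=\dot w+\epsilon\,\partial_\xi\bar g_J(\dot\xi)$. The terms of $\Levi H$ without $\dot\sigma$ add up to $|\dot u|^2+\mathcal R$, where
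\[
\mathcal R=2\epsilon\re(w\,\Levi_\xi g_J)+\epsilon^2\left(\Levi_\xi\psi_J-|\partial_\xi\bar g_J(\dot\xi)|^2\right).
\]

We claim that $|\mathcal R|\leq C|\sigma|\Sigma|\dot\xi|^2$. If $|P-q(\sigma)|\geq|\sigma|$, then $\Sigma\geq|\sigma|^{10a+2}$ while $|\mathcal R|\leq C\delta|\dot\xi|^2$, and the claim holds. Otherwise $|P|\leq4|\sigma|$, so $(x,y)\in U$. On $U$ one has
\[
\Levi_\xi g=0,\qquad \Levi_\xi\psi=|\partial_\xi A_\pm(\dot\xi)|^2=|\partial_\xi\bar g(\dot\xi)|^2 .
\]
Also $|x|,|y|\leq|\sigma|^{-a}$, and each $\xi$-derivative costs a factor $|\sigma|^{-a}$. So Proposition \ref{prop:model} gives
\[
|\mathcal R|\leq C(\epsilon|w|+\epsilon^2)|\sigma|^{J-2-2aD-2a}|\dot\xi|^2\leq C|\sigma|\left(|\sigma|^N|G_3|+|\sigma|^{2N}\right)|\dot\xi|^2 ,
\]
which proves the claim.

Since $|\dot w|\leq|\dot u|+C\delta|\dot\xi|$, the terms of $\Levi H$ containing $\dot\sigma$ are bounded, for small $\sigma$, by
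\[
C|\dot\sigma|\left(\delta|\dot\sigma|+\delta|\dot u|+(\delta|w|+\delta^2)|\dot\xi|\right)\leq|\dot\sigma|^2+|\dot u|^2+C(\delta^2|w|^2+\delta^4)|\dot\xi|^2 .
\]
Here $\delta^2|w|^2+\delta^4\leq|\sigma|\Sigma$. Hence $\Levi(|\sigma|^2+H)\geq-C|\sigma|\Sigma|\dot\xi|^2$, and \eqref{eq:LeviSigma} completes the proof.
\end{proof}

\subsection{The global metric}

\begin{prop}\label{prop:global}
There is a real analytic metric $h^L$, with positive curvature on $X\setminus\{p_0\}$, whose weight in suitable coordinates and a suitable frame at $p_0$ is
\begin{equation}\label{eq:jet}
\varphi=\beta\varphi_0+O(|Z|^{2N+3}),\qquad\beta>0.
\end{equation}
\end{prop}

\begin{proof}
Choose coordinates and a frame in which $h_1$ has weight $\varphi_1=|Z|^2+O(|Z|^3)$. Take a small ball $B$ on which Proposition \ref{prop:psh} holds, and $e>0$ with $\{\varphi_1\leq2e\}\Subset B$. Let $\chi_0$ be a smooth convex function which is constant on $(-\infty,e]$, has positive derivative on $(e,\infty)$, and is the identity on $[2e,\infty)$. Let $\theta\in C_c^\infty(B)$ equal $1$ on $\{\varphi_1\leq2e\}$.

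Replace $\varphi_1$ on $B$ by $\chi_0\circ\varphi_1+\beta\theta\varphi_0$. For small $\beta$ this gives a smooth metric $h_1e^{-\phi}$ whose curvature is at least $C^{-1}\operatorname{dist}(\cdot,p_0)^{2N}\Theta$. After rescaling the frame, its weight near $p_0$ is $\beta\varphi_0$.

Real analytic functions are dense in $C^{2N+3}(X)$. By a finite dimensional correction, $\phi$ is a $C^{2N+3}$ limit of real analytic functions with the same $(2N+2)$-jet at $p_0$. The second derivatives of the errors are $o(1)\operatorname{dist}(\cdot,p_0)^{2N+1}$. A close enough approximation therefore has the required properties.
\end{proof}

\section{Bergman kernel estimates}\label{sec:Bergman}

In this section $h^L$ is the metric of Proposition \ref{prop:global}, and sections are identified with functions near $p_0$. For small $t>0$ put
\begin{gather*}
\tau=1-t,\qquad c=t^b,\qquad r=c^{150},\qquad \mu=\beta kt^{2N},\\
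\cV=t^{2N(n-3)-4a+(N-239a)/25}.
\end{gather*}
We consider all $k\geq0$ with $\mu\leq1$. Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on the metrics, hence on $b$ and $N$, but not on $t$, $k$ or the section. \emph{The letter $\nu$ denotes exponents which depend only on $n$.} It may change from line to line.

\subsection{The weight near the curve}

Let
\[
\cN=\left\{|\sigma-t|<t^{N/2},\ |P(x,y)-q(t)|<t^{N/2},\ |Z|<t^{1/2}\right\},
\]
and let $\cN_\pm$ be the part of $\cN$ where $(x,y)\in U_\pm$. On $\cN_\pm$ define
\begin{align*}
u_\pm&=t^{-N}w+cA_\pm,\\
\Psi_\pm&=\mu t^{-2N}\left(t\sigma-\tfrac12t^2\right)+\mu c\left(t^{-N}wB_\pm+cE_\pm\right),\\
\cQ_\pm&=|u_\pm|^2+t^{-2N}\left(|\sigma-t|^2+|z'|^2+\Sigma\right).
\end{align*}
The functions $u_\pm$ and $\Psi_\pm$ are holomorphic, and by \eqref{eq:jumps}
\begin{equation}\label{eq:transition}
u_-=u_++cd,\qquad \Psi_+-\Psi_-=\mu\left(c\bar du_++\tfrac12c^2\right).
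\end{equation}

\begin{lem}\label{lem:weight}
On $\cN_\pm$ one has
\[
\tfrac12\mu\cQ_\pm-C\leq k\varphi-2\re\Psi_\pm\leq2\mu\cQ_\pm+C .
\]
\end{lem}

\begin{proof}
On $\cN_\pm$ we have $|P|\leq3t$. So Proposition \ref{prop:model} gives $|g-g_J|+|\psi-\psi_J|\lesssim t^{2aD}$ and $|A_\pm|+|g|+|\psi|\lesssim t^{-aD}$. Also $|\epsilon-t^Nc|\lesssim t^{3N/2}$ and
\begin{equation}\label{eq:w}
|w|\lesssim t^N\left(|u_\pm|+t^{-aD}\right).
\end{equation}
Replacing $\epsilon,g_J,\psi_J$ by $t^Nc,g,\psi$ therefore changes $H$ by
\[
O\left(|w|t^{N+aD}+t^{2N}\right)=O\left(t^{2N}(1+|u_\pm|)\right).
\]
After this replacement $t^{-2N}H$ equals $|u_\pm|^2+2c\re(t^{-N}wB_\pm+cE_\pm)$. Moreover $|\sigma|^2=|\sigma-t|^2+2\re(t\sigma-\frac12t^2)$. Finally, $|Z|^2\Sigma$ and the remainder in \eqref{eq:jet} are $o(\Sigma)$ on $\cN$.
\end{proof}

Where $y\neq0$, the functions $(\sigma,u_\pm,x,P,v,z,z')$ are local holomorphic coordinates on $\cN_\pm$. The map which they define is at most three to one. In these coordinates
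\begin{equation}\label{eq:volume}
\begin{gathered}
dV(Z)=t^{2N}|\sigma|^{6a}|P_y|^{-2}\,dV(\sigma,u_\pm,x,P,v,z,z'),\\
y^3=\frac{x^2-1+P}{x^2-1},\qquad |P_y|=3\,|x^2-1+P|^{2/3}\,|x^2-1|^{1/3}.
\end{gathered}
\end{equation}

Let $\Gamma=\{P=q(t)\}\subset\C^2$. As $q(t)=1-\tau^2$, this curve is a cyclic triple cover of $\{x\neq\pm1\}$, branched over $x=\pm\tau$. Given $s\in H^0(X;F\otimes L^k)$, let $S_\pm(x,y,v,u)$ be the value of $se^{-\Psi_\pm}$ at the point with
\[
\sigma=t,\qquad \xi=t^a(x,y,v),\qquad u_\pm=u,\qquad z=0,\qquad z'=0 .
\]
It is holomorphic for $(x,y)\in\Gamma\cap U_\pm$, $|x|,|y|,|v|<2/r$ and $|u|<3$.

\begin{lem}\label{lem:table}
Fix a row of the table below. Let $x$ lie on the circle in that row, let $v$ lie in the disc concentric with $\Delta$ of half its radius, and let $|u|\leq2$. Then $|S_\pm|\lesssim M\,\cV^{-1/2}\|s\|$, for each sign for which $S_\pm$ is defined.
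\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|c|c|c}
 &\text{circle}&\Delta&m_1&m_2&M\\ \hline
1&|x-1|=\frac16\text{ or }\frac15&|v|<4&1&1&1\\
2&|x|=r^{-1}&|v|<4&r^{-1}&r&r^{-49/50}\\
3&|x+1|=r&|v|<r^{-1/3}&r^{-2/3}&r^{-95/3}&r^{-29/30}\\
4&|x-1|=r&|v|<4&r^{-2/3}&r^{-16}&r^{-74/75}\\
5&|x-1|=r&|v|<r^{1/3}&r^{-2/3}&r^{19}&r^{-31/50}\\
6&|x+\tau|=r&|v-1|<r&r^{-1/3}&r^{70}&r^{1/15}
\end{array}
\]
\end{lem}

\begin{proof}
Let $x_1$ be a point of the circle. Let $\rho_x$ be one tenth of the radius of the circle, and let $\rho_v$ be the radius of $\Delta$. Consider the region
\begin{gather*}
|\sigma-t|<t^N,\qquad |u_\pm|<3,\qquad |x-x_1|<\rho_x,\qquad |P-q(t)|<t^{N-5a},\\
v\in\Delta,\qquad |z|^{50}<t^{N-239a}/m_2,\qquad |z'|<t^N .
\end{gather*}
For large $N$ the function $y^3$ in \eqref{eq:volume} has neither zeros nor poles there. Each branch of $y$ thus embeds the region into $\cN_\pm$. From \eqref{eq:volume} and \eqref{eq:f} one reads off
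\[
|P_y|/\rho_x\lesssim m_1,\qquad |f|\lesssim m_2 .
\]
Here we use $|T|\lesssim r^{-1}$ in row 2, $|T|\lesssim1$ in rows 1, 3 and 4, and $|T|\lesssim r$ in rows 5 and 6. In row 6 we also use $|P|\lesssim|x+1|$.

Together with \eqref{eq:w} this gives $|G_j|\lesssim t^N$ for $j=1,2,3$. Also $|Z|\lesssim t$, because $t^a/r=t^2$ and $N$ is large. Hence $\cQ_\pm\lesssim1$ on the region. By \eqref{eq:volume}, Lemma \ref{lem:weight} and the mean value inequality,
\[
|S_\pm|^2\lesssim\frac{m_1^2\,m_2^{1/25}}{\rho_v^2\,\cV}\,\|s\|^2 .
\]
In every row $M=m_1m_2^{1/50}/\rho_v$ up to a constant factor.
\end{proof}

The proof only requires $s$ to be holomorphic on the regions used in it.

\subsection{A residue formula}

Decompose $S_\pm$ under the deck group of $\Gamma$,
\[
S_\pm=S_\pm^0+yS_\pm^1+y^2S_\pm^2 .
\]
The $S_\pm^j(x,v,u)$ are holomorphic, also at $x=\pm\tau$. Each $|y^jS_\pm^j|$ is at most the maximum of $|S_\pm|$ over the three sheets. On $\frac18<|x-1|<\frac14$ let $\eta(x)=1+O(t)$ be the principal cube root of $(x^2-\tau^2)/(x^2-1)$. Over this annulus $d=y/\eta$ and $\bar d=\eta/y$.

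\begin{prop}\label{prop:residue}
For every $s\in H^0(X;F\otimes L^k)$ and $|u|\leq1$,
\begin{align*}
S_+(\tau,0,1,u)={}&-\frac{\mu cu}{2\pi i}\oint_{|x-1|=1/6}\eta(x)\,S_+^1(x,1,u)\,\frac{2\tau\,dx}{x^2-\tau^2}\\
&+O\left(t^{-\nu}c^2\,\cV^{-1/2}\|s\|\right).
\end{align*}
\end{prop}

\begin{proof}
Normalize $\|s\|=\cV^{1/2}$. By \eqref{eq:transition},
\[
S_-(x,y,v,u+cd)=e^{\mu(c\bar du+c^2/2)}\,S_+(x,y,v,u).
\]
Row 1 and Taylor's formula give, on both circles of that row, for $v\in\{0,1\}$ and $|u|\leq\frac32$,
\begin{equation}\label{eq:jumpS}
S_--S_+=c\left(\mu\bar du\,S_+-d\,\partial_uS_+\right)+O(c^2).
\end{equation}

We apply the residue theorem three times, in the following form. Let $\mathcal C$ be one of the circles of row 1. Let $Y_+$ be holomorphic between $|x-1|=r$ and $\mathcal C$. Let $Y_-$ be holomorphic on the region bounded by $\mathcal C$, $|x+1|=r$ and $|x|=1/r$. Let $x_1$ lie inside $\mathcal C$ with $|x_1-1|\geq t$, and let $x_2\in\{1,-1,-\tau\}$. Suppose that
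\begin{equation}\label{eq:hyp}
\begin{aligned}
|Y_\pm|&\lesssim r^{-74/75}&&\text{on }|x-1|=r,\ |x+1|=r\text{ and }|x|=1/r,\\
|Y_\pm|&\lesssim t^{-1}r^{1/75}&&\text{on }|x-x_2|=r .
\end{aligned}
\end{equation}
Then
\begin{equation}\label{eq:Cauchy}
Y_+(x_1)=\frac1{2\pi i}\oint_{\mathcal C}(Y_+-Y_-)\Big(\frac1{x-x_1}-\frac1{x-x_2}\Big)dx+O(t^{-1}c^2).
\end{equation}
Indeed, the kernel is $O(r^{-1})$ on the small circle about $x_2$, $O(t^{-1})$ on the other small circles, and $O(r^2)$ on the large one. So each of these circles contributes $O(t^{-1}r^{1/75})$, and $r^{1/75}=c^2$. In all three applications the first line of \eqref{eq:hyp} follows from rows 2, 3 and 4, since $|y|\gtrsim1$ on those circles.

First take $Y_\pm=S_\pm^2(\cdot,0,u)$ and $x_2=1$. On $|x\pm1|=r$ we have $|y|^{-2}\lesssim t^{-1}r^{2/3}$. So row 5 gives $|Y_+|\lesssim t^{-1}r^{7/150}$ on $|x-1|=r$, and \eqref{eq:hyp} holds.

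Next take $Y_\pm=S_\pm^2(\cdot,1,u)-S_\pm^2(\cdot,0,u)$ and $x_2=-1$. Row 3 and Cauchy's estimate in $v$ give
\[
|Y_-|\lesssim t^{-1}r^{2/3}\,r^{1/3}\,r^{-29/30}=t^{-1}r^{1/30}\qquad\text{on }|x+1|=r,
\]
so \eqref{eq:hyp} holds again.

In both cases $Y_+-Y_-=O(c)$ by \eqref{eq:jumpS}. Apply \eqref{eq:Cauchy} with $\mathcal C=\{|x-1|=\frac15\}$ and $|x_1-1|=\frac16$, and add the results. We get $S_+^2(x_1,1,u)=O(t^{-1}c)$ for $|u|\leq\frac32$, and therefore
\begin{equation}\label{eq:S2}
\partial_uS_+^2(x,1,u)=O(t^{-1}c)\qquad\text{for }|x-1|=\tfrac16,\ |u|\leq1 .
\end{equation}

Finally take $Y_\pm=S_\pm^0(\cdot,1,u)$, $x_1=\tau$, $x_2=-\tau$ and $\mathcal C=\{|x-1|=\frac16\}$. Row 6 gives the second line of \eqref{eq:hyp}. Averaging \eqref{eq:jumpS} over the three sheets yields
\[
Y_--Y_+=c\left(\mu u\,\eta S_+^1-\eta^2\partial_uS_+^2\right)+O(c^2)=\mu cu\,\eta S_+^1+O(t^{-1}c^2),
\]
by \eqref{eq:S2}. Since $Y_+(\tau)=S_+(\tau,0,1,u)$, the claim follows from \eqref{eq:Cauchy}.
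\end{proof}

\subsection{A section of small norm}

We now produce a section for which the integral in Proposition \ref{prop:residue} does not vanish.

\begin{lem}\label{lem:integral}
One has
\[
\int_{\cN_\pm}|y|^2(1+|u_\pm|)^2\,e^{-t\cQ_\pm/2}\,dV\lesssim t^{-\nu}\cV .
\]
\end{lem}

\begin{proof}
We use the coordinates \eqref{eq:volume} and keep only $|G_1|^2+|G_2|^2$ in $\Sigma$. The integral over $z\in\C$ is $O(t^{-\nu}t^{(N-239a)/25}|f|^{-1/25})$. The Gaussian integrals in $P,\sigma,u_\pm,z'$, together with the factor $t^{2N}|\sigma|^{6a}$, give $O(t^{-\nu}t^{2N(n-3)-4a})$. It remains to show that
\begin{equation}\label{eq:I}
\int_{\C^2}|y|^2\,|P_y|^{-2}\,|f|^{-1/25}\,dV(x,v)\lesssim t^{-\nu},
\end{equation}
uniformly for the values of $\sigma$ and $P$ occurring in $\cN$.

Write $T=(2-\sigma)(x+1)(v^3-\zeta)$, where
\[
\zeta=-\frac{\sigma(x-1)}{(2-\sigma)(x+1)},\qquad 1-\zeta=\frac{2(x+1-\sigma)}{(2-\sigma)(x+1)} .
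\]
Scaling in the three regimes $\zeta\to0$, $\zeta\to1$ and $\zeta\to\infty$ shows that
\[
\int_\C|v-1|^{-7/5}|v^3-\zeta|^{-7/5}\,dV(v)\lesssim|\zeta|^{-11/15}\,|1-\zeta|^{-4/5}\,(1+|\zeta|)^{1/3}.
\]
By \eqref{eq:f} and \eqref{eq:volume}, the left side of \eqref{eq:I} is thus bounded by a constant times
\[
t^{-\nu}\int_\C\frac{(1+|x|)^{1/3}\,dV(x)}{|x+1|^{11/15}\,|x-1|^{107/75}\,|x+1-\sigma|^{4/5}\,|x^2-1+P|^{2/3}} .
\]
The integrand is $O(|x|^{-3})$ at infinity, and each of its five singularities has order less than $2$. The singular points $-1+\sigma$ and $-\sqrt{1-P}$ may coincide, but $\frac45+\frac23<2$. All other mutual distances are $\gtrsim t$. This proves \eqref{eq:I}.
\end{proof}

\begin{prop}\label{prop:section}
If $t\leq\mu\leq1$, there is $s\in H^0(X;F\otimes L^k)$ with $\|s\|^2\lesssim t^{-\nu}\cV$ and
\[
S_+^1(x,1,u)=1+O(t^{-\nu}c)\qquad\text{for }|x-1|=\tfrac16,\ |u|\leq1 .
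\]
\end{prop}

\begin{proof}
Let $\vartheta\in C_c^\infty(\cN)$ be a product of three cutoffs, equal to $1$ where the inequalities defining $\cN$ hold with halved right sides. Its derivatives grow polynomially in $1/t$. On the support of $d\vartheta$ we have $\cQ_\pm\gtrsim t^{10a-N}$. Fix $\chi_1\in C^\infty(\C)$ equal to $1$ for $|x-1|\leq0.21$ and to $0$ for $|x-1|\geq0.23$, and put $\chi=\chi_1(t^{-a}\xi_1)$. On $\cN$ we have $t^{-a}\xi_1=x(1+O(t))$. Hence
\[
\tilde s=\vartheta\,y\left(\chi e^{\Psi_+}+(1-\chi)e^{\Psi_-}\right)
\]
is a well defined smooth section on $X$. By Lemmas \ref{lem:weight} and \ref{lem:integral}, $\|\tilde s\|^2\lesssim t^{-\nu}\cV$.

By Lemma \ref{lem:weight}, the part of $\db\tilde s$ containing $\db\vartheta$ has norm $O(t^\infty)$. The rest is $\vartheta y(e^{\Psi_+}-e^{\Psi_-})\db\chi$. From \eqref{eq:transition},
\[
|e^{\Psi_+}-e^{\Psi_-}|\lesssim c\sum_\pm(1+|u_\pm|)\,|e^{\Psi_\pm}| .
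\]
So the coefficient of $\db\chi$ has squared norm $O(t^{-\nu}c^2\cV)$ on $\cN_+\cap\cN_-$.

On the coordinate ball let $\Xi$ be a regularized maximum of
\[
\frac{\ln(t^{2a}+|\xi_1|^2)}{|\ln t|}\qquad\text{and}\qquad C_1|Z|^2-3a .
\]
For a large constant $C_1$, it equals the first function on $\cN$ and the second near the boundary of the ball, where we cut it off. Then $\Xi$ is bounded and $i\partial\db\,\Xi\geq-C_0\Theta$, uniformly in $t$. On $\cN$ we have $|\db\chi|_{\Theta'}^2\lesssim|\ln t|$, in the notation of Lemma \ref{lem:L2}. That lemma applies, since $\mu\geq t$ forces $k$ to be large. It gives $e$ with $\db e=\db\tilde s$ and $\|e\|^2\lesssim t^{-\nu}c^2\cV$.

Put $s=\tilde s-e$. On the regions used in Lemma \ref{lem:table} for the circle $|x-1|=\frac16$ we have $\tilde s=ye^{\Psi_+}$, so $e$ is holomorphic there. Row 1, applied to $e$, gives $S_+=y+O(t^{-\nu}c)$ on all three sheets over this circle.
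\end{proof}

\subsection{Two-sided estimates on the Bergman kernel}

For $|u|\leq1$ let $p_{t,u}$ be the point with
\[
\sigma=t,\quad w=t^N\left(u-cA_+(\tau,0)\right),\quad \xi=t^a(\tau,0,1),\quad z=0,\quad z'=0 .
\]

\begin{prop}\label{prop:dip}
If $b$ is large enough in terms of $n$, then for all small $t$
\begin{align}
\Pi_k(p_{t,0})&\leq c^{15/4}\,\cV^{-1}&&\text{if }0\leq\mu\leq1,\label{eq:low}\\
\Pi_k(p_{t,u})&\geq c^{13/4}\,\cV^{-1}&&\text{if }t\leq\mu\leq1\text{ and }|u|=c^{1/2}.\label{eq:high}
\end{align}
\end{prop}

\begin{proof}
We have $\cQ_+\lesssim1$ at $p_{t,u}$. So by Lemma \ref{lem:weight} the pointwise norm of a section there is comparable to $|S_+(\tau,0,1,u)|$. Proposition \ref{prop:residue} with $u=0$ gives
\[
\Pi_k(p_{t,0})\lesssim t^{-\nu}c^4\,\cV^{-1}.
\]
For the section of Proposition \ref{prop:section}, it gives
\[
S_+(\tau,0,1,u)=-\mu cu\left(1+O(t+t^{-\nu}c)\right)+O(t^{-\nu}c^2).
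\]
Recall that $c=t^b$ and that $\nu$ does not depend on $b$. If $b>2\nu+2$, $\mu\geq t$ and $|u|=c^{1/2}$, the modulus of the right side is at least $\frac12tc^{3/2}$. Dividing by the norm of the section, we get
\[
\Pi_k(p_{t,u})\gtrsim t^{\nu}c^3\,\cV^{-1}.
\]
We now fix $b>4\nu+4$, for the largest $\nu$ that has occurred. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dip}]
Given a large $k$, choose $t=(\beta k)^{-1/(2N)}$, so that $\mu=1$, and put $p_k=p_{t,0}$. The points $p_{t,u}$ with $|u|=c^{1/2}$ form a circle about $p_k$ in the $w$-direction, of radius $t^{N+b/2}$. On it $\Pi_k\geq t^{-b/2}\,\Pi_k(p_k)$, by Proposition \ref{prop:dip}. So any $\kappa\in(0,b/(4N))$ will do.
\end{proof}

\section{Induced Fubini-Study metrics}\label{sec:FS}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho\leq k^{-1/2-\kappa}$ be the radius of the circle in Theorem \ref{thm:dip}. For large $k$, the mean of $\phi_k$ over this circle exceeds $\phi_k(p_k)$ by at least $1/k$. By Green's formula the excess is at most $\rho^2\max\partial_w\partial_{\bar w}\phi_k$, the maximum being taken over the enclosed disc. Hence $\partial_w\partial_{\bar w}\phi_k\geq k^{2\kappa}$ at some point, and the first claim follows from \eqref{eq:FS}.

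The excess is also at most $C\rho^{1+\alpha}\|\phi_k\|_{C^{1,\alpha}}$. So this norm tends to infinity whenever $(1+\alpha)(\frac12+\kappa)>1$, which holds for $\alpha$ close to $1$.
\end{proof}

We turn to the upper bound. For the rest of this section $n$ is arbitrary and $h^L$ is any smooth semi-positive metric.

\begin{prop}\label{prop:derivative}
For large $k$, all $s\in H^0(X;F\otimes L^k)$ and all $p\in X$,
\[
|\nabla s(p)|^2\leq C\,\frac{k^2}{\lambda_k}\,\Pi_k(p)\,\|s\|^2 .
\]
\end{prop}

\begin{proof}
Work on a coordinate ball $B$ of fixed radius centered at $p$. Use frames of $L$ and $F$ whose weights vanish at $p$ together with their differentials. Let $V$ be a constant unit vector of type $(1,0)$, and put $\Lambda(s)=\partial_Vs(p)=\nabla_Vs(p)$. Let $e$ be the holomorphic section with $\Lambda(s)=\langle s,e\rangle$ for all holomorphic $s$. We have to bound $\|e\|$.

We first show that $e$ is concentrated near $p$. Let $\theta\in C_c^\infty(B)$ equal $1$ on $\frac12B$, and let $f$ be one of the functions $1-\theta,\theta z_1,\ldots,\theta z_n$. Denote the Bergman projector by $\mathsf P$. For holomorphic $s$, the spectral gap gives
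\[
\|(1-\mathsf P)(fs)\|+\|(1-\mathsf P)(\bar fs)\|\leq C\lambda_k^{-1/2}\|s\| .
\]
The section $(1-\mathsf P)(fs)$ is holomorphic on $\frac12B$. By Lemma \ref{lem:ext}, the value of $\Lambda$ on it is at most $C\lambda_k^{-1/2}\|e\|\|s\|$. Since $f(p)=0$, we also have $|\Lambda(fs)|\leq C\,\Pi_k(p)^{1/2}\|s\|$. Now $\langle s,\bar fe\rangle=\Lambda(\mathsf P(fs))$, so
\[
\|\mathsf P(\bar fe)\|\leq C\lambda_k^{-1/2}\|e\|+C\,\Pi_k(p)^{1/2}.
\]
Adding the bound for $(1-\mathsf P)(\bar fe)$ and summing over $f$, we obtain
\begin{equation}\label{eq:concentration}
\|\operatorname{dist}(\cdot,p)\,e\|\leq C\lambda_k^{-1/2}\|e\|+C\,\Pi_k(p)^{1/2}.
\end{equation}

On $B$ the derivative $\partial_Ve$ is holomorphic, and it differs from $\nabla_Ve$ by $O(k\operatorname{dist}(\cdot,p))\,e$. The Bochner-Kodaira formula gives $\|\nabla e\|^2\leq Ck\|e\|^2$. Apply Lemma \ref{lem:ext} to $\partial_Ve$ and use \eqref{eq:concentration}. This gives
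\[
\|e\|^2=\partial_Ve(p)\leq C\,\Pi_k(p)^{1/2}\left(k^{1/2}\|e\|+k\lambda_k^{-1/2}\|e\|+k\,\Pi_k(p)^{1/2}\right).
\]
As $\lambda_k\leq k$, it follows that $\|e\|\leq Ck\lambda_k^{-1/2}\,\Pi_k(p)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
In the frames just used, let $K=\sum_j|s_j|^2$, where the holomorphic functions $s_j$ represent an orthonormal basis. Then $\Phi_k^*\omega_{FS}=\frac{i}{2\pi}\partial\db\ln K$, and at $p$
\[
\partial_V\partial_{\bar V}\ln K+|\partial_V\ln\Pi_k|^2=\frac{\sum_j|\partial_Vs_j|^2}{K}=\frac{\|e\|^2}{\Pi_k(p)} .
\]
So \eqref{eq:upper} follows from Proposition \ref{prop:derivative}. The bounds on $\lambda_k$ are Proposition \ref{prop:gap}.

Suppose $\lambda_k\geq k^\gamma$. By \eqref{eq:crude} and \eqref{eq:upper}, $\|\phi_k\|_{C^1}=O(k^{-\gamma/2})$. By \eqref{eq:FS}, \eqref{eq:upper} and elliptic regularity, $\|\phi_k\|_{C^{1,\alpha'}}=O(k^{1-\gamma})$ for every $\alpha'<1$. Interpolation gives $\phi_k\to0$ in $C^{1,\alpha}$ as soon as $\alpha(1-\gamma)<(1-\alpha)\gamma/2$, that is, for $\alpha<\gamma/(2-\gamma)$.
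\end{proof}

\begin{rem}
Section \ref{sec:Bergman} uses only semi-positivity and \eqref{eq:jet}. So the failure of Tian's theorem is forced by a finite jet of the metric at one point. The exponent $\kappa$ that we obtain is small, and we do not know the largest possible one. Theorem \ref{thm:upper} shows that $\kappa<1$ in Theorem \ref{thm:main} for every real analytic metric. We also leave open whether real analytic counterexamples exist in dimensions $2\leq n\leq5$.
\end{rem}

\section{Pseudoconvex domains}\label{sec:domain}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Take the metric of Proposition \ref{prop:global} on $\mathcal O(1)\to\mathbb P^n$. Its dual defines a function $|\cdot|_h$ on $\C^{n+1}$, given in an affine chart by $|\zeta(1,z)|_h^2=|\zeta|^2e^{\varphi(z)}$. The domain $\Omega=\{|Q|_h<1\}$ is bounded and pseudoconvex, with real analytic boundary. It is strongly pseudoconvex outside the circle over $p_0$. Give $\mathbb P^n$ the volume form $e^{-(n+1)\varphi}dV(z)$. Expansion into homogeneous polynomials gives
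\[
K_\Omega(Q)=\frac1\pi\sum_{j\geq0}(j+n+1)\,|Q|_h^{2j}\,\Pi_j([Q]).
\]

For large $k$ define $t$ by $\beta kt^{2N}=t$. Let $Q_k$ lie over $p_{t,0}$, with $|Q_k|_h^2=e^{-1/k}$. Let $Q_k'$ be its parallel transport along the segment from $p_{t,0}$ to $p_{t,c^{1/2}}$. The transporting curve is complex tangential to a level set of $|\cdot|_h$, and its length is $O(t^{N+b/2})=O(k^{-1/2}t^{b/2})$. Complex tangential discs of radius $C^{-1}k^{-1/2}$ centered on this level set lie in $\Omega$. So the Kobayashi length of the curve is $O(t^{b/2})$.

Use \eqref{eq:low} for $j\leq k/t$ and \eqref{eq:crude} for $j>k/t$. The latter terms add up to $O(t^\infty)$, so
\[
K_\Omega(Q_k)\lesssim k^2t^{-2}c^{15/4}\,\cV^{-1}.
\]
On the other hand, \eqref{eq:high} for $k\leq j\leq2k$ gives
\[
K_\Omega(Q_k')\gtrsim k^2c^{13/4}\,\cV^{-1}.
\]
The ratio is $\gtrsim t^{2-b/2}$. Since $b>4$, this is a positive power of $k$.
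\end{proof}

\appendix

\section{Model functions}\label{sec:model}

This appendix proves Proposition \ref{prop:model}. We use the following form of H\"ormander's theorem \cite[Theorem 4.4.2]{Hormander}. On a pseudoconvex open set in $\C^m$ with a plurisubharmonic weight $\phi$, a $\db$-closed $(0,1)$-form $\alpha$ has a primitive $e$ with
\[
\int|e|^2e^{-\phi}(1+|z|^2)^{-2}\,dV\leq\int|\alpha|^2e^{-\phi}\,dV,
\]
provided the right side is finite.

\begin{lem}\label{lem:Cousin}
For small $\varepsilon$ there are holomorphic $A_\pm,B_\pm,E_\pm$ on $U_\pm$ which satisfy \eqref{eq:jumps} and grow polynomially, together with their first derivatives.
\end{lem}

\begin{proof}
Let $j$ be holomorphic and square integrable on $U_+\cap U_-$, and let $\chi_1(x)$ be the cutoff from the proof of Proposition \ref{prop:section}. Solve $\db e=j\,\db\chi_1$ on the pseudoconvex set $U$, with $\phi=0$. Then $\chi_1j-e$ is holomorphic on $U_-$, $(\chi_1-1)j-e$ is holomorphic on $U_+$, and their difference is $j$. Both are square integrable against $(1+|x|^2+|y|^2)^{-2}$.

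Apply this to $j=d$ and $j=-\bar d$, and then to $j=-\bar dA_+-\frac12$. The last function is square integrable because $U_+\cap U_-$ is bounded.

A point of $U_\pm$ with $|P|<\varepsilon/2$ is the center of a ball in $U$ of radius $C^{-1}(1+|x|+|y|)^{-4}$. For small $\varepsilon$, the relations \eqref{eq:jumps} extend the functions holomorphically to this ball if it leaves $U_\pm$. Cauchy's estimates then give polynomial growth on $\{|P|<\varepsilon/2\}$. We replace $\varepsilon$ by $\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Only part (2) remains. We polarize $g$ and $\psi$. Let $(p,p')\in\C^2\times\C^2$, and use $\zeta=(p,\overline{p'})\in\C^4$ as holomorphic coordinates. For each of the $32$ subsets $I\subset\{1,\ldots,5\}$ put
\[
P_I(\zeta)=\prod_{i\in I}\ell_i(p)\prod_{i\notin I}\overline{\ell_i(p')},
\]
and let $\mathbf P=(P_I):\C^4\to\C^{32}$. On the diagonal $p=p'$, every $|P_I|$ equals $|P(p)|$.

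Let $\mathcal T=\{\max_I|P_I|<\varepsilon\}$. For $\zeta\in\mathcal T$ both $p$ and $p'$ lie in $U$, and
\[
\prod_{i=1}^5\max\left(|\ell_i(p)|,|\ell_i(p')|\right)=\max_I|P_I(\zeta)|<4^{-5}.
\]
So $p$ and $p'$ lie in a common $U_i$. Choose the sign $+$ if $i=1$ and the sign $-$ otherwise, and set
\[
\tilde g=\overline{A_\pm(p')}+B_\pm(p),\qquad
\tilde\psi=A_\pm(p)\overline{A_\pm(p')}+E_\pm(p)+\overline{E_\pm(p')} .
\]
If both signs are available, then $p,p'\in U_1\cap U_i$ for some $i\geq3$, so $d(p)=d(p')$. By \eqref{eq:jumps} the two definitions then agree. Thus $\tilde g$ and $\tilde\psi$ are holomorphic functions of polynomial growth on $\mathcal T$. They restrict to $g$ and $\psi$ on the diagonal.

We extend $\tilde g$ from the graph of $\mathbf P$ to
\[
\mathcal D=\C^4\times\{\omega\in\C^{32}:\max_I|\omega_I|<\varepsilon/2\}.
\]
Let $\theta$ be a cutoff on $\C^{32}$, equal to $1$ near $0$ and supported in the ball of radius $\varepsilon/4$. Then $G=\theta(\omega-\mathbf P(\zeta))\,\tilde g(\zeta)$ is smooth on $\mathcal D$. The form $\db G$ grows polynomially, and $|\omega-\mathbf P(\zeta)|$ is bounded below on its support. Solve $\db e=\db G$ with the weight
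\[
\phi=32\ln|\omega-\mathbf P(\zeta)|^2+D'\ln(1+|\zeta|^2),
\]
where $D'$ is large. Since $e^{-\phi}$ is not locally integrable along the graph, $e$ vanishes there. So $\hat g=G-e$ is holomorphic on $\mathcal D$ and satisfies $\hat g(\zeta,\mathbf P(\zeta))=\tilde g(\zeta)$. It is square integrable against a negative power of $1+|\zeta|$. By Liouville's theorem
\[
\hat g(\zeta,\omega)=\sum_{|\alpha|\leq D''}\hat g_\alpha(\omega)\,\zeta^\alpha
\]
for some $D''$, with holomorphic coefficients $\hat g_\alpha$.

Replace each $\hat g_\alpha$ by its Taylor polynomial of degree $J-1$ at $0$. Substitute $\omega=\mathbf P(\zeta)$ and restrict to $p=p'$. This defines the polynomial $g_J$. On $\{\max_I|\omega_I|\leq\varepsilon/4\}$, the Taylor remainders and their first two derivatives are bounded by $C_J|\omega|^{J-2}$. On the diagonal $|\mathbf P|=\sqrt{32}\,|P|$. The chain rule therefore gives the bound in part (2) on $\{|P|<\varepsilon/4\}$, with an exponent $D$ that does not depend on $J$.

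The same argument applies to $\tilde\psi$, and we take the real part of the resulting polynomial. Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof.
\end{proof}

\end{document}
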